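# The number of ultrapowers of a von Neumann algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assume that the Continuum Hypothesis fails. We show that a σ-finite von Neumann algebra has, up to isomorphism, one Ocneanu ultrapower if it is of type I, and $2^{\mathfrak c}$ otherwise. This proves Dabrowski's conjecture on type $\mathrm{III}_0$ factors and non-factors. An arbitrary von Neumann algebra has one Groh–Raynaud ultrapower if it is subhomogeneous, and $2^{\mathfrak c}$ otherwise. No separability is assumed. The lower bounds come from a single family of ultrafilters that works for all algebras at once. On uncountable index sets such a family exists in ZFC.

## 1. Introduction

We write $M^{\mathcal U}$ for the Ocneanu ultrapower of a σ-finite von Neumann algebra, and $\prod^{\mathcal U}M_i$ for the Groh–Raynaud ultraproduct. CH is the Continuum Hypothesis and $\mathfrak c=2^{\aleph_0}$.

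### Known results

The following results concern nonprincipal ultrafilters on $\mathbb N$.

* Farah, Hart and Sherman [FHS1] proved that, if CH fails, a separable *tracial* von Neumann algebra has all its ultrapowers isomorphic exactly when it is of type I.
* Farah and Shelah [FS] proved that, if CH fails, an unstable metric structure *of density at most $\mathfrak c$* has $2^{\mathfrak c}$ non-isomorphic ultrapowers. They also treated relative commutants of separable $\mathrm{II}_1$ factors.
* Dabrowski [Da, Theorem 1] considered algebras with *separable predual*. Under CH, neither kind of ultrapower depends on the ultrafilter. If CH fails and $M$ is a *factor not of type $\mathrm{III}_0$*, then $M$ has two non-isomorphic Ocneanu ultrapowers exactly when it is not of type I. His proof gives $2^{\mathfrak c}$ of them in types $\mathrm{II}_\infty$ and $\mathrm{III}_\lambda$, $0<\lambda<1$. He also obtained two non-isomorphic Groh–Raynaud ultrapowers for factors of type $\mathrm{III}_\lambda$, $0<\lambda\le1$.

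Dabrowski conjectured that his theorem extends to type $\mathrm{III}_0$ factors and probably to non-factors. He left open the classification of stable σ-finite algebras. To my knowledge, later work on the model theory of these algebras, such as [GH, AAGHS, Ar], has not settled these questions.

### New results

A von Neumann algebra is *subhomogeneous* if it is a finite direct sum of matrix algebras over abelian algebras. A *corner* of $M$ is an algebra $pMp$, where $p\in M$ is a projection.

**Theorem A.** *Assume that CH fails. Let $M$ be a von Neumann algebra of any cardinality, and let $\mathcal U$ range over the nonprincipal ultrafilters on $\mathbb N$.*

1. *If $M$ is σ-finite, the number of isomorphism classes of the algebras $M^{\mathcal U}$ is $1$ if $M$ is of type I, and $2^{\mathfrak c}$ otherwise.*
2. *The number of isomorphism classes of the algebras $\prod^{\mathcal U}M$ is $1$ if $M$ is subhomogeneous, and $2^{\mathfrak c}$ otherwise.*

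For example, $B(\ell^2)$ then has one Ocneanu ultrapower and $2^{\mathfrak c}$ Groh–Raynaud ultrapowers. The lower bounds follow from a stronger statement.

**Theorem B.** *Let $\kappa$ be an infinite cardinal with $2^\kappa\ge\aleph_2$. There is a set $\mathfrak U_\kappa$ of $2^{2^\kappa}$ regular ultrafilters on $\kappa$ such that the following hold for all distinct $\mathcal U,\mathcal V\in\mathfrak U_\kappa$.*

1. *Let $(M_i)$ and $(N_i)$ be arbitrary families of von Neumann algebras. If a corner of $\prod^{\mathcal U}M_i$ is isomorphic to a corner of $\prod^{\mathcal V}N_i$, then it is of type I.*
2. *A classical or metric structure that is isomorphic both to an ultraproduct along $\mathcal U$ and to an ultraproduct along $\mathcal V$ has a stable theory.*

The hypothesis on $\kappa$ fails only when $\kappa=\aleph_0$ and CH holds. In that case the conclusion is false by [Da, Theorem 1]. Part 2 removes the size restriction from the Farah–Shelah theorem and makes the ultrafilters independent of the structure.

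**Theorem C (ZFC).** *Let $\varphi$ be a faithful normal state on $M$, and let $\kappa$ be any cardinal with $2^\kappa\ge\aleph_2$. The following are equivalent.*

* (a) *$M$ is of type I.*
* (b) *The theory of $(M,\varphi)$ in Dabrowski's language is stable.*
* (c) *The pairs $(M^{\mathcal U},\varphi^{\mathcal U})$, for $\mathcal U$ regular on $\kappa$, are all isomorphic.*
* (d) *The algebras $M^{\mathcal U}$, for $\mathcal U$ regular on $\kappa$, form fewer than $2^{2^\kappa}$ isomorphism classes.*

**Corollary D.** *Assume that CH fails. Suppose that $M$ has separable predual and $M\cong M\bar\otimes R$, where $R$ is the hyperfinite $\mathrm{II}_1$ factor. Then $M$ has $2^{\mathfrak c}$ non-isomorphic relative commutants $M'\cap M^{\mathcal U}$, and $2^{\mathfrak c}$ non-isomorphic asymptotic centralizers $M_{\mathcal U}$, with $\mathcal U$ on $\mathbb N$.*

### Method and credits

We define a combinatorial relation between ultrafilters, called being *linked*. We construct many pairwise unlinked ultrafilters, and show that an isomorphism between corners not of type I forces the two ultrafilters to be linked.

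The coding of stationary sets by linear orders, and the notion we call tameness, adapt Shelah's methods as used in [KSTT, FS]. Pulling back an ultrafilter from a Boolean algebra is a technique of [MS]. The use of commutators to encode an order comes from [FHS1]. Proposition 4.1 is a form of a theorem of Haagerup and Størmer [HS] on centralizers. We prove it in the generality needed, using techniques of [Co, CS].

## 2. Preliminaries

All ultrafilters used to form ultraproducts are countably incomplete. An ultrafilter on $\kappa$ is *regular* if it contains a point-finite family of $\kappa$ sets. In that case $|X^\kappa/\mathcal U|=|X|^\kappa$ for every infinite set $X$ [CK, §4.3]. Nonprincipal ultrafilters on $\mathbb N$ are regular.

We use standard modular theory as in [Ta]. Put $(a\omega)(x)=\omega(xa)$ and $(\omega a)(x)=\omega(ax)$ for $\omega\in M_*$. For a normal state $\varphi$, put
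$$\|x\|_\varphi=\varphi(x^*x)^{1/2},\qquad \|x\|^\#_\varphi=\varphi(x^*x+xx^*)^{1/2}.$$
If $a\varphi=\varphi a$, then $a$ commutes with the support $e$ of $\varphi$. Indeed, $\varphi(a^*(1-e)a)=\varphi(aa^*(1-e))=0$, and likewise for $a^*$.

We use four known facts. For the first two see [Ra] and [AH, §3]; for general index sets see also [Da, §§2–3] and [AAGHS, §2.4].

**(F1)** The predual of $\mathcal M=\prod^{\mathcal U}M_i$ is the Banach space ultraproduct of the preduals. The map $(a_i)\mapsto(a_i)_{\mathcal U}$ is a $*$-homomorphism from the bounded families onto a weakly dense unital $C^*$-subalgebra $\mathcal A\subset\mathcal M$. The pairing is $\langle(\omega_i)_{\mathcal U},(a_i)_{\mathcal U}\rangle=\lim_{\mathcal U}\omega_i(a_i)$. Every normal state of $\mathcal M$ is an ultraproduct of normal states.

**(F2)** The Ocneanu ultraproduct of $(M_i,\varphi_i)$ is isomorphic to $e\mathcal Me$, where $e$ is the support of $(\varphi_i)_{\mathcal U}$. The ultrapower $M^{\mathcal U}$ does not depend on the faithful normal state $\varphi$. Weak limits define a faithful normal conditional expectation $E:M^{\mathcal U}\to M$, and $\varphi^{\mathcal U}=\varphi\circ E$.

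**(F3)** (Tomiyama [To].) The range of a faithful normal conditional expectation on a type I algebra is of type I.

**(F4)** (Maharam; see [Fr, §§331–333].) For an infinite cardinal $\tau$ let $\Lambda(\tau)=L^\infty(\{\pm1\}^\tau)$, with the product measure. Every abelian von Neumann algebra is a direct sum of copies of $\mathbb C$ and of algebras $\Lambda(\tau)$. Suppose now that $\tau$ is uncountable. A σ-finite abelian algebra is isomorphic to $\Lambda(\tau)$ if the $L^2$-space of each nonzero summand has dimension $\tau$. Given two such algebras with faithful normal states, every state-preserving isomorphism between unital subalgebras with separable predual extends to a state-preserving isomorphism of the whole algebras.

### Linked ultrafilters

Let $\mathcal U$ be an ultrafilter on $I$. The linear order $\mathbb N^{\mathcal U}=\mathbb N^I/\mathcal U$ has $\mathbb N$ as an initial segment. Its other elements are called *nonstandard*. A real function $f$ on $\mathbb N^{\mathcal U}$, or on an initial segment of it, is *internal* if
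$$f([s_i])=\lim_{\mathcal U}f_i(s_i)$$
for some uniformly bounded functions $f_i:\mathbb N\to\mathbb R$.

**Lemma 2.1 (overspill).** *If countably many internal functions vanish on $\mathbb N$, then they all vanish on $[0,\nu]$ for some nonstandard $\nu$.*

*Proof.* Let the $k$-th function be given by $(f_{k,i})_i$. Choose $I=I_0\supset I_1\supset\cdots$ in $\mathcal U$, with empty intersection, such that $|f_{k,i}(n)|<1/m$ whenever $m\geq1$, $i\in I_m$ and $k,n\le m$. Take $\nu_i=\max\{m:i\in I_m\}$. ∎

**Definition 2.2.** The ultrafilters $\mathcal U$ and $\mathcal V$ are *linked* if there are nonstandard $\mu\in\mathbb N^{\mathcal U}$ and $\nu\in\mathbb N^{\mathcal V}$, and a function $F:[0,\mu]\times[0,\nu]\to\mathbb R$, internal in each variable separately, such that for $m,n\in\mathbb N$,
$$F(m,n)=0\ \text{ if }m<n,\qquad F(m,n)=1\ \text{ if }m\ge n.$$

Every ultrafilter is linked to itself. Apply overspill to the functions $s\mapsto F(s,n)-1_{s\ge n}$ and $t\mapsto F(m,t)-1_{t\le m}$. After decreasing $\mu$ and $\nu$, we may then assume that
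$$F(m,t)=0\quad\text{and}\quad F(s,n)=1\qquad\text{for } m,n\in\mathbb N\text{ and nonstandard }s,t.\tag{2.1}$$

## 3. Many pairwise unlinked ultrafilters

**Theorem 3.1.** *If $2^\kappa\ge\aleph_2$, there is a set $\mathfrak U_\kappa$ of $2^{2^\kappa}$ pairwise unlinked regular ultrafilters on $\kappa$.*

### Linear orders

A function $f$ on a linear order $J$ is *tame* if there is a countable set $S\subset J$ such that $f(j)=f(j')$ whenever $j<j'$ and $[j,j']\cap S=\emptyset$. Tameness is preserved by reversing the order and by restricting to a convex subset.

Let $J$ and $K$ be linear orders of uncountable cofinality. Write $J\sim K$ if there are nonempty final segments $J',K'$, reals $a\ne b$, and a function $G:J'\times K'\to\mathbb R$, tame in each variable separately, such that

* for each $k$, we have $G(j,k)=a$ for all large $j$;
* for each $j$, we have $G(j,k)=b$ for all large $k$.

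The reverse of an order $A$ is denoted by $A^*$.

**Lemma 3.2.**

1. *If $J\sim K$, then $\operatorname{cf}J=\operatorname{cf}K$.*
2. *Let $\theta\ge\aleph_2$ be regular, and let $A_\alpha,B_\alpha$ $(\alpha<\theta)$ have uncountable cofinality. If $\sum_{\alpha<\theta}A_\alpha^*\sim\sum_{\alpha<\theta}B_\alpha^*$, then there is a club $C\subset\theta$ such that $A_\delta\sim B_\delta$ for all $\delta\in C$ of uncountable cofinality.*

*Proof.* (1) Suppose $\operatorname{cf}J<\operatorname{cf}K$. Take a cofinal set $X\subset J'$ of size $\operatorname{cf}J$. For large enough $k$ we have $G(j,k)=b$ for all $j\in X$. But $G(j,k)=a$ for all large $j$, a contradiction. The other inequality is symmetric.

(2) We ignore an initial segment of the blocks, so that $G$ is defined on all remaining ones. Choose $j_\alpha\in A_\alpha$ and $k_\alpha\in B_\alpha$. There is a club $C$ of limit ordinals $\delta$ such that, for $\alpha<\delta$,
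$$G(j_\alpha,k)=b\quad\text{and}\quad G(j,k_\alpha)=a$$
whenever $j$ and $k$ lie in blocks of index at least $\delta$.

Fix $\delta\in C$ of uncountable cofinality, and fix $k\in B_\delta$. Let $S$ witness the tameness of $G(\cdot,k)$. There is $\alpha<\delta$ such that $S$ misses all blocks with index in $[\alpha,\delta)$. Also $S\cap A_\delta$ is bounded above in $A_\delta$. This block occurs reversed, so $[j_\alpha,j]$ misses $S$ for all $j$ that are large in $A_\delta$. For these $j$,
$$G(j,k)=G(j_\alpha,k)=b.$$
Symmetrically, for each $j\in A_\delta$ we have $G(j,k)=a$ for all $k$ that are large in $B_\delta$. Hence $A_\delta\sim B_\delta$, with $a$ and $b$ exchanged. ∎

**Lemma 3.3.** *For each cardinal $\lambda\ge\aleph_2$ there are $2^\lambda$ linear orders of size at most $\lambda$ and of uncountable cofinality, no two of which are related by $\sim$.*

*Proof.* Call a set of orders *good* if its members have size at most $\lambda$, have uncountable cofinality, and are pairwise unrelated.

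Let $\theta\in[\aleph_2,\lambda]$ be regular, and let $\mathcal F_i$ $(i<\theta)$ be good sets. By Solovay's splitting theorem there is a map $\iota:\theta\to\theta$ such that each fibre contains a stationary set of ordinals of cofinality $\omega_1$. By Lemma 3.2(2), the orders
$$\sum_{\alpha<\theta}f(\iota(\alpha))^*,\qquad f\in\prod_{i<\theta}\mathcal F_i,$$
form a good set of size $\prod_i|\mathcal F_i|$.

The set $\{\omega_1,\omega_2\}$ is good by Lemma 3.2(1). Taking every $\mathcal F_i$ equal to it gives a good set of size $2^\theta$ for each regular $\theta\in[\aleph_2,\lambda]$. This settles the case of regular $\lambda$.

If $\lambda$ is singular, put $\theta=\max(\aleph_2,\operatorname{cf}\lambda)$. Choose regular cardinals $\lambda_i\in[\aleph_2,\lambda)$, $i<\theta$, with supremum $\lambda$. Apply the construction again with $|\mathcal F_i|=2^{\lambda_i}$. The resulting good set has size $\prod_i2^{\lambda_i}=2^\lambda$. ∎

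### From an order to an ultrafilter

Fix a nonprincipal ultrafilter $\mathcal W$ on $\mathbb N$.

**Lemma 3.4.** *Let $J$ be a linear order of uncountable cofinality with $|J|\le2^\kappa$. There are a regular ultrafilter $\mathcal U$ on $\kappa$ and elements $x_j\in\mathbb N^{\mathcal U}$ $(j\in J)$ such that, for every internal function $f$ on $\mathbb N^{\mathcal U}$:*

1. *the function $j\mapsto f(x_j)$ is tame;*
2. *$f(x_j)=\lim_{n\to\mathcal W}f(n)$ for all large $j$.*

*Proof.* **Step 1: a Boolean algebra.** Give $X=\mathbb N^J$ the product topology, and let $\mathbb B$ be its complete Boolean algebra of regular open sets. Say that $c\in\mathbb B$ *avoids* $C\subset J$ if membership in $c$ does not depend on the coordinates in $C$. The elements avoiding $C$ form a complete subalgebra. Since $X$ has the countable chain condition, each element of $\mathbb B$ depends on only countably many coordinates.

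Let $[j=n]$ denote the clopen set $\{z:z(j)=n\}$. For a sequence $b=(b_n)$ in $\mathbb B$ put
$$b\langle j\rangle=\bigvee_n\big(b_n\wedge[j=n]\big).$$
We say that $b$ avoids $C$ if every $b_n$ does.

The map $X\to X$ that resets the $j$-th coordinate to $n$ is continuous and open. Taking preimages therefore gives a complete endomorphism $r_{j,n}$ of $\mathbb B$. Let $\Sigma$ be the compact space of Boolean homomorphisms $\mathbb B\to\{0,1\}$. Define $T_j:\Sigma\to\Sigma$ by
$$(T_jg)(c)=\lim_{n\to\mathcal W}g(r_{j,n}c).$$
For a finite set $H=\{j_1<\dots<j_m\}$ put $T_H=T_{j_m}\circ\cdots\circ T_{j_1}$. These maps have three properties.

* **(T1)** If $c$ avoids $\{j\}$, then $(T_jg)(c)=g(c)$.
* **(T2)** If $b$ avoids $H$ and $j\in H$, then $(T_Hg)(b\langle j\rangle)=\lim_{\mathcal W}g(b_n)$.
* **(T3)** For $j,j'\in C$, let $Z(C,j,j')$ be the set of $g\in\Sigma$ such that $g(b\langle j\rangle)=g(b\langle j'\rangle)$ for all $b$ avoiding $C$. This set is closed, and $T_k$ maps it into itself for every $k\notin\{j,j'\}$.

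Property (T1) is clear. Property (T2) follows from (T1) and the identity $r_{j,n}(b\langle j\rangle)=b_n$. For (T3), note that $r_{k,n}(b\langle j\rangle)=(r_{k,n}b)\langle j\rangle$ when $k\ne j$, and that $r_{k,n}b$ still avoids $C$.

**Step 2: a point of $\Sigma$.** Let $\theta=\operatorname{cf}J$, and let $(c_\alpha)_{\alpha<\theta}$ be strictly increasing and cofinal in $J$. Partition $J$ into the convex sets
$$J_\alpha=\{j\le c_\alpha: j>c_\beta\text{ for all }\beta<\alpha\}.$$
Define $g_\alpha\in\Sigma$ for $\alpha\le\theta$ as follows. Choose $g_0$ arbitrarily. Let $g_{\alpha+1}$ be a cluster point of the net $(T_Hg_\alpha)_H$, where $H$ runs over the finite subsets of $J_\alpha$. At a limit ordinal $\delta$, let $g_\delta$ be a cluster point of $(g_\alpha)_{\alpha<\delta}$. Put $g=g_\theta$.

By (T1) and induction on $\beta$,
$$g_\beta(c)=g_\alpha(c)\quad\text{if }\alpha\le\beta\le\theta\text{ and }c\text{ avoids }\textstyle\bigcup_{\alpha\le\gamma<\beta}J_\gamma.\tag{3.1}$$
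By (T2),
$$g_{\alpha+1}(b\langle j\rangle)=\lim_{\mathcal W}g_\alpha(b_n)\quad\text{if }j\in J_\alpha\text{ and }b\text{ avoids }J_\alpha.\tag{3.2}$$

*Claim.* Let $j<j'$, with $j\in J_\alpha$ and $j'\in J_\beta$. Put $C=[j,j']$ if $\alpha=\beta$, and $C=J_\alpha\cup[j,j']$ if $\alpha<\beta$. Then $g\in Z:=Z(C,j,j')$.

To prove this, let $H\subset J_\beta$ be a finite set containing $j'$, and also containing $j$ if $\alpha=\beta$. Split $H$ into the parts $H_0,H_1,H_2$ lying below, inside and above $[j,j']$. Put $g'=T_{H_1}T_{H_0}g_\beta$, and let $b$ avoid $C$.

If $\alpha=\beta$, then (T2) applied to $H_1$ gives $g'(b\langle j\rangle)=g'(b\langle j'\rangle)$. If $\alpha<\beta$, then $H_0=\emptyset$, and (T1), (3.1), (3.2) and (T2) give
$$g'(b\langle j\rangle)=g_\beta(b\langle j\rangle)=g_{\alpha+1}(b\langle j\rangle)=\lim_{\mathcal W}g_\alpha(b_n)=\lim_{\mathcal W}g_\beta(b_n)=g'(b\langle j'\rangle).$$
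So $g'\in Z$ in both cases. By (T3), $T_Hg_\beta=T_{H_2}g'\in Z$, and hence $g_{\beta+1}\in Z$. The later stages use only cluster points and maps $T_k$ with $k>j'$. Thus $g\in Z$, which proves the claim.

Now let $b$ be any sequence in $\mathbb B$. It depends only on the coordinates in some countable set $S$. Put
$$S'=S\cup\{c_\alpha:J_\alpha\cap S\ne\emptyset\}.$$
If $[j,j']$ misses $S'$, then the set $C$ in the claim misses $S$, because $c_\alpha\in[j,j']$ when $\alpha<\beta$. Hence
$$j\mapsto g(b\langle j\rangle)\ \text{ is tame}.\tag{3.3}$$
Since $\theta$ is uncountable, $S$ is bounded in $J$. So (3.1) and (3.2) give
$$g(b\langle j\rangle)=\lim_{\mathcal W}g(b_n)\ \text{ for all large }j.\tag{3.4}$$

**Step 3: the ultrafilter.** Since $|J|\le2^\kappa$, the Hewitt–Marczewski–Pondiczery theorem gives a dense set $D\subset X$ with $|D|\le\kappa$. The map $O\mapsto O\cap D$ embeds the clopen algebra of $X$ in $\mathcal P(D)$. As $\mathbb B$ is complete, Sikorski's extension theorem gives a Boolean homomorphism $h_0:\mathcal P(D)\to\mathbb B$ with $h_0(O\cap D)=O$ for all clopen $O$.

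Let $\mathcal U_0$ be a regular ultrafilter on $\kappa$, and put $I=D\times\kappa$, a set of size $\kappa$. For $Y\subset I$, with sections $Y_d\subset\kappa$, define
$$h(Y)=h_0(\{d:Y_d\in\mathcal U_0\}),\qquad \mathcal U=\{Y\subset I:g(h(Y))=1\}.$$
Then $\mathcal U$ is an ultrafilter. It projects onto $\mathcal U_0$, so it is regular. Put $x_j(d,\xi)=d(j)$. Then $h(\{i:x_j(i)=n\})=[j=n]$.

Suppose first that $f$ is given by the indicator functions of sets $A_i\subset\mathbb N$. Put $b_n=h(\{i:n\in A_i\})$. Then
$$h(\{i:x_j(i)\in A_i\})=b\langle j\rangle,$$
because both sides have the same meet with each $[j=n]$, and $\bigvee_n[j=n]=1$. Thus $f(n)=g(b_n)$ and $f(x_j)=g(b\langle j\rangle)$. Properties (1) and (2) are now (3.3) and (3.4).

Every internal function is a uniform limit of a sequence of linear combinations of such functions. Both properties pass to these limits; for (2) we use again that $\theta$ is uncountable. ∎

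*Proof of Theorem 3.1.* Apply Lemma 3.3 with $\lambda=2^\kappa$, and apply Lemma 3.4 to each resulting order. Let $(\mathcal U,(x_j))$ and $(\mathcal V,(y_k))$ come from the orders $J$ and $K$. Suppose that $F$ links $\mathcal U$ and $\mathcal V$ and satisfies (2.1).

Apply Lemma 3.4(2) to the indicators of $[0,\mu]$ and of the singletons $\{n\}$, $n\in\mathbb N$. This shows that $x_j$ is nonstandard and at most $\mu$ for all large $j$. Similarly, $y_k$ is nonstandard and at most $\nu$ for all large $k$.

On the corresponding final segments put $G(j,k)=F(x_j,y_k)$. By Lemma 3.4(1), $G$ is tame in each variable. By Lemma 3.4(2) and (2.1), $G(\cdot,k)$ is eventually $0$ and $G(j,\cdot)$ is eventually $1$. So $J\sim K$, which forces $J=K$. Distinct orders therefore give unlinked, and in particular distinct, ultrafilters. ∎

## 4. Anticommuting symmetries in a centralizer

A *symmetry* is a self-adjoint unitary.

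**Proposition 4.1.** *Let $P$ be a von Neumann algebra that is not of type I. There are a nonzero projection $e\in P$, a faithful normal state $\varphi$ on $ePe$, and symmetries $a_m,b_n$ of $ePe$ in the centralizer of $\varphi$, such that for $m,n\in\mathbb N$,*
$$a_mb_n=b_na_m\ \text{ if }m<n,\qquad a_mb_n=-b_na_m\ \text{ if }m\ge n.\tag{4.1}$$

In the next three lemmas, $Q$ is a σ-finite algebra of type III, and $L^2(Q)$ is its standard bimodule. A *faithful vector* is a cyclic and separating vector in the positive cone. For such a vector $\xi$, the modular conjugation sends $x\xi y$ to $y^*\xi x^*$. For faithful vectors $\xi,\eta$ and $0\ne x\in Q$, put
$$d_{\xi,\eta}(x)=\frac{\|x\xi-\eta x\|}{(\|x\xi\|^2+\|\eta x\|^2)^{1/2}}.$$

**Lemma 4.2** (Connes' argument). *Let $x=u|x|$ be the polar decomposition of $x\neq0$. For some $a>0$, the partial isometry $v_a=u\,1_{(a,\infty)}(x^*x)$ is nonzero and satisfies $d_{\xi,\eta}(v_a)^2\le\sqrt2\,d_{\xi,\eta}(x)$.*

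*Proof.* Write $d=d_{\xi,\eta}$. Working over $M_2(Q)$, put
$$y=\begin{pmatrix}0&x^*\\x&0\end{pmatrix},\qquad\zeta=\begin{pmatrix}\xi&0\\0&\eta\end{pmatrix}.$$
Then $\|[y,\zeta]\|=\sqrt2\,d(x)\|y\zeta\|$. Let $f_a(s)=\operatorname{sgn}(s)1_{s^2>a}$. The matrix $f_a(y)$ has the same form as $y$, with $v_a$ in place of $x$. For real $s,t$ we have
$$\int_0^\infty f_a(s)^2\,da=s^2,\qquad\int_0^\infty|f_a(s)-f_a(t)|^2\,da\le|s-t|(|s|+|t|).$$
Integrate against the joint spectral measure at $\zeta$ of left and right multiplication by $y$. The Cauchy–Schwarz inequality gives
$$\int_0^\infty\|[f_a(y),\zeta]\|^2da\le2\|[y,\zeta]\|\,\|y\zeta\|=2\sqrt2\,d(x)\int_0^\infty\|f_a(y)\zeta\|^2da.$$
So some $a$ with $f_a(y)\ne0$ satisfies $2d(v_a)^2\le2\sqrt2\,d(x)$. ∎

**Lemma 4.3.** *For every faithful vector $\xi$ and every $\varepsilon>0$, there is a nonzero partial isometry $w\in Q$ with $w^2=0$ and $\|[w,\xi]\|\le\varepsilon\|(w^*w+ww^*)\xi\|$.*

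*Proof.* When $w^2=0$, the required inequality says $d_{\xi,\xi}(w)\le\varepsilon$. In Lemma 4.2, $x^2=0$ implies $v_a^2=0$. So it suffices to find, for every $\varepsilon\in(0,1)$, an element $y\ne0$ with $y^2=0$ and $\|[y,\xi]\|\le\varepsilon\|y\xi\|$.

Let $\varphi$ be the positive functional given by $\xi$, let $A$ be its centralizer, and let $\Delta$ be its modular operator. Thus $\Delta^{1/2}x\xi=\xi x$.

*Case 1: $A$ is not abelian.* Take any nonzero $y\in A$ with $y^2=0$.

*Case 2: $1$ is not isolated in the spectrum of $\Delta$.* The nonzero spectrum is invariant under inversion, so there is $c\in\operatorname{Sp}(\Delta^{1/2})\cap(1-\varepsilon,1)$. Since $Q\xi$ is a core for $\Delta^{1/2}$, there are $x_n\neq0$ with $d_{c\xi,\xi}(x_n)\to0$. By Lemma 4.2 the same holds for some nonzero partial isometries $v_n$.

Put $\rho_n=\|v_n\xi\|$, and write $\approx$ for equality up to a vector of norm $o(\rho_n)$. Then $\|\xi v_n\|=(c+o(1))\rho_n$ and $cv_n\xi\approx\xi v_n$. Applying the modular conjugation gives $v_n^*\xi\approx c\,\xi v_n^*$. Hence
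$$v_nv_n^*\xi\approx c\,v_n\xi v_n^*\approx\xi v_nv_n^*.$$
Put $y_n=v_n(1-v_nv_n^*)$. Then $y_n^2=0$ and $cy_n\xi\approx\xi y_n$. Also
$$\|y_n\xi\|\ge\rho_n-\|v_n^*\xi\|=(1-c-o(1))\rho_n.$$
Therefore $\|[y_n,\xi]\|\le(1-c+o(1))\|y_n\xi\|$, and $y_n$ works for large $n$.

*Case 3: $A$ is abelian and $1$ is isolated in the spectrum of $\Delta$.* We show that this is impossible. Choose $\gamma>0$ with $\operatorname{Sp}(\log\Delta)\cap[-2\gamma,2\gamma]=\{0\}$. Consider the Arveson spectral subspaces
$$Q_n=\{x\in Q:\ 1_{[-(n+2)\gamma,\,-n\gamma]}(\log\Delta)\,x\xi=x\xi\}.$$
Each is a weakly closed $A$-bimodule with $Q_n^*Q_n\subset A$ and $Q_nQ_n^*\subset A$. In particular $Q_n$ contains the polar parts of its elements.

Take a maximal family $(v_k)$ of nonzero partial isometries in $Q_n$ with pairwise orthogonal ranges, and put $p_n=\sum_kv_kv_k^*\in A$. By maximality, $(1-p_n)Q_n=0$. For $k\ne l$, commutativity of $A$ gives
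$$v_kv_l^*=(v_kv_k^*)(v_kv_l^*)(v_lv_l^*)=0.$$
So the initial projections are also pairwise orthogonal. It follows that
$$\varphi(p_n)=\sum_k\|\Delta^{1/2}v_k\xi\|^2\le e^{-n\gamma}\sum_k\varphi(v_k^*v_k)\le e^{-n\gamma}\varphi(1).$$
For large $N$, the projection $f=1-\bigvee_{n\ge N}p_n\in A$ is therefore nonzero.

The algebra $fQf$ is invariant under the modular group and meets each $Q_n$, $n\ge N$, only in $0$. The interiors of the corresponding intervals cover $(-\infty,-N\gamma)$. So for $x\in fQf$, the spectral measure of $\log\Delta$ at $x\xi$ vanishes on this half-line. This gives
$$\varphi(xx^*)\ge e^{-N\gamma}\varphi(x^*x)\qquad(x\in fQf).$$
But $fQf$ is of type III, so it contains infinitely many isometries with pairwise orthogonal ranges. This contradicts $0<\varphi(f)<\infty$. ∎

**Lemma 4.4.** *The normal states of $Q$ that commute with some unital copy of $M_2(\mathbb C)$ in $Q$ are norm dense in the set of normal states.*

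*Proof.* It is enough to approximate a faithful normal state $\varphi$. Let $\xi$ be its vector in the positive cone, and fix $\varepsilon>0$. For every nonzero projection $f$, the vector $f\xi f$ is faithful for $fQf$. Indeed, it lies in the positive cone of $fL^2(Q)f$, and $\langle q\xi q,\xi\rangle=\|\Delta^{1/4}q\xi\|^2>0$ for every nonzero projection $q\le f$.

We choose partial isometries $w_\alpha$ by transfinite recursion. Write
$$q_\alpha=w_\alpha^*w_\alpha+w_\alpha w_\alpha^*,\qquad f_\alpha=1-\sum_{\beta<\alpha}q_\beta.$$
As long as $f_\alpha\ne0$, Lemma 4.3 gives a nonzero partial isometry $w_\alpha\in f_\alpha Qf_\alpha$ with $w_\alpha^2=0$ and $\|[w_\alpha,f_\alpha\xi f_\alpha]\|\le\varepsilon\|q_\alpha\xi\|$. The process ends with $\sum_\alpha q_\alpha=1$.

We have the orthogonal decomposition
$$[w_\alpha,f_\alpha\xi f_\alpha]=[w_\alpha,q_\alpha\xi q_\alpha]+w_\alpha\xi f_{\alpha+1}-f_{\alpha+1}\xi w_\alpha.$$
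The squared norms of the last two terms add up to $\|q_\alpha\xi f_{\alpha+1}\|^2$. Summing over $\alpha$ gives
$$\sum_\alpha\|[w_\alpha,q_\alpha\xi q_\alpha]\|^2+\sum_\alpha\|q_\alpha\xi f_{\alpha+1}\|^2\le\varepsilon^2.$$
Put $w=\sum_\alpha w_\alpha$ and $\xi'=\sum_\alpha q_\alpha\xi q_\alpha$. Then $\|[w,\xi']\|\le\varepsilon$ and
$$\|\xi-\xi'\|^2=2\sum_\alpha\|q_\alpha\xi f_{\alpha+1}\|^2\le2\varepsilon^2.$$
Hence $\|[w,\xi]\|\le4\varepsilon$.

Since $w^2=0$ and $w^*w+ww^*=1$, the elements $u=w+w^*$ and $v=i(w-w^*)$ are anticommuting symmetries. They generate a unital copy of $M_2(\mathbb C)$. We have $\|\varphi\circ\operatorname{Ad}u-\varphi\|\le2\|u\xi u-\xi\|\le16\varepsilon$, and the same bound holds for $v$. Average $\varphi$ over the group $\{\mathrm{id},\operatorname{Ad}u,\operatorname{Ad}v,\operatorname{Ad}uv\}$. The resulting state commutes with $u$ and $v$, and is within $16\varepsilon$ of $\varphi$. ∎

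*Proof of Proposition 4.1.* Passing to a corner, we may assume that $P$ is σ-finite and of type $\mathrm{II}_1$ or III. We first find a normal state $\varphi$ that commutes with each of a sequence of mutually commuting unital copies of $M_2(\mathbb C)$.

In type $\mathrm{II}_1$, take a normal tracial state and halve the identity repeatedly.

In type III, suppose we have $P=M_2(\mathbb C)^{\otimes n}\otimes P_n$ and a normal state $\varphi_n=\mathrm{tr}\otimes\psi_n$. The algebra $P_n$ is σ-finite of type III. Lemma 4.4, applied to $\psi_n$, gives a decomposition $P_n=M_2(\mathbb C)\otimes P_{n+1}$ and a state $\varphi_{n+1}=\mathrm{tr}\otimes\psi_{n+1}$ with $\|\varphi_{n+1}-\varphi_n\|\le2^{-n}$. The limit $\varphi=\lim_n\varphi_n$ commutes with all these copies of $M_2(\mathbb C)$.

In either case, the support $e$ of $\varphi$ commutes with all the copies. Let $u_n,v_n$ be anticommuting symmetries in the $n$-th copy, for $n\geq0$. Take $a_m=eu_0u_1\cdots u_m$ and $b_n=ev_n$. ∎

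## 5. Proof of Theorem B

We treat corners and central sequence algebras together. Let $Q$ be a corner of $\mathcal M=\prod^{\mathcal U}M_i$. Let $B$ be a countable set of self-adjoint elements of $Q$, and let $\Omega$ be a countable set of normal states of $Q$. Put
$$P=\{x\in Q:\ xb=bx\text{ for }b\in B,\ \ x\omega=\omega x\text{ for }\omega\in\Omega\}.$$
If there is a faithful normal conditional expectation $E:Q\to P$, we call any algebra isomorphic to $P$ a *$\mathcal U$-algebra*. Taking $B=\Omega=\emptyset$ shows that every corner of $\mathcal M$ is a $\mathcal U$-algebra.

Recall the subalgebra $\mathcal A\subset\mathcal M$ from (F1).

**Lemma 5.1.** *Let $\psi$ be a normal state of $\mathcal M$ with support $e$. Every $a\in e\mathcal Me$ has a lift $\tilde a\in\mathcal A$ with $\|\tilde a\|\le\|a\|$ and $\tilde ae=e\tilde a=a$.*

*Proof.* Assume $\|a\|=1$, and write $\psi=(\psi_i)_{\mathcal U}$. By Kaplansky's theorem there are elements $a^{(m)}=(a^{(m)}_i)_{\mathcal U}$, represented by contractions, with $\|a^{(m)}-a\|_\psi^\#<2^{-m-1}$. Choose $I=I_0\supset I_1\supset\cdots$ in $\mathcal U$, with empty intersection, such that
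$$\|a_i^{(k+1)}-a_i^{(k)}\|^\#_{\psi_i}<2^{-k}\qquad(k<m,\ i\in I_m).$$
Put $\tilde a_i=a^{(m)}_i$ for $i\in I_m\setminus I_{m+1}$. Then $\|\tilde a-a^{(m)}\|_\psi^\#\le2^{1-m}$ for all $m$. So $\|\tilde a-a\|_\psi^\#=0$, which means $(\tilde a-a)e=e(\tilde a-a)=0$. ∎

**Lemma 5.2.** *Let $P$ be a $\mathcal U$-algebra, $e\in P$ a projection, and $\varphi$ a faithful normal state on $ePe$. Let $(a_m)_{m\in\mathbb N}$ be contractions in the centralizer of $\varphi$. Then, for some nonstandard $\mu\in\mathbb N^{\mathcal U}$, this sequence extends to a family $(a_s)_{s\le\mu}$ in $ePe$ such that $s\mapsto\|[a_s,y]\|_\varphi$ is internal for every $y\in ePe$.*

*Proof.* The normal state $\psi(x)=\varphi(E(exe))$ of $\mathcal M$ has support $e$ and commutes with every $a_m$. Choose lifts $\tilde a_m=(a_{m,i})_{\mathcal U}$ represented by contractions. For $s=[s_i]\in\mathbb N^{\mathcal U}$ put
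$$\tilde a_s=(a_{s_i,i})_{\mathcal U}\in\mathcal A.$$

Since $e\in P$, it commutes with $B$ and $\Omega$. For $b\in B$, let $\tilde b$ be a lift of $be$. For $\omega\in\Omega$, put $\omega_e=\omega(e\,\cdot\,e)\in\mathcal M_*$. An element of $e\mathcal Me$ belongs to $P$ exactly when it commutes with every $be$ and every $\omega_e$.

By (F1), the countably many functions
$$s\mapsto\|\tilde a_s\psi-\psi\tilde a_s\|,\qquad s\mapsto\|[\tilde a_s,\tilde b]\|_\psi,\qquad s\mapsto\|\tilde a_s\omega_e-\omega_e\tilde a_s\|$$
are internal. They vanish on $\mathbb N$, so by overspill they vanish on $[0,\mu]$ for some nonstandard $\mu$.

Let $s\le\mu$. Then $\tilde a_s$ commutes with $\psi$, and hence with $e$. Put $a_s=\tilde a_se\in e\mathcal Me$. For any $y\in e\mathcal Me$ with lift $\tilde y$, we have $[\tilde a_s,\tilde y]e=[a_s,y]$. Therefore
$$\|[a_s,y]\|_\psi=\|[\tilde a_s,\tilde y]\|_\psi.\tag{5.1}$$
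As $\psi$ is faithful on $e\mathcal Me$, this shows that $a_s$ commutes with each $be$. It also commutes with each $\omega_e$. Thus $a_s\in ePe$. Finally, the right side of (5.1) is internal in $s$, and $\psi$ restricts to $\varphi$ on $ePe$. ∎

**Theorem 5.3.** *If an algebra $P$ that is not of type I is both a $\mathcal U$-algebra and a $\mathcal V$-algebra, then $\mathcal U$ and $\mathcal V$ are linked.*

*Proof.* Take $e,\varphi,a_m,b_n$ from Proposition 4.1. By Lemma 5.2 for $\mathcal U$, extend $(a_m)$ to $(a_s)_{s\le\mu}$. By the same lemma for $\mathcal V$, extend $(b_n)$ to $(b_t)_{t\le\nu}$. Both families lie in $ePe$, so we can define
$$F(s,t)=\tfrac12\|[a_s,b_t]\|_\varphi.$$
This function is internal in each variable separately. By (4.1) it has the required values on $\mathbb N\times\mathbb N$. ∎

*Proof of Theorem B.* Take $\mathfrak U_\kappa$ from Theorem 3.1. Part 1 follows from Theorem 5.3.

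For part 2, suppose that the structure has an unstable theory. Then some formula $\chi(\bar x,\bar y)$ has the order property (for metric structures see [FHS2, Theorem 5.5]). The structure is countably saturated in any countable sublanguage. So, after composing $\chi$ with a continuous function if necessary, there are tuples $\bar a_m,\bar b_n$ with $\chi(\bar a_m,\bar b_n)=0$ for $m<n$ and $\chi(\bar a_m,\bar b_n)=1$ for $m\ge n$.

Write $\bar a_m=(\bar a_{m,i})_{\mathcal U}$ in the first presentation and $\bar b_n=(\bar b_{n,i})_{\mathcal V}$ in the second. Put $\bar a_s=(\bar a_{s_i,i})_{\mathcal U}$ and $\bar b_t=(\bar b_{t_i,i})_{\mathcal V}$. By Łoś's theorem, $F(s,t)=\chi(\bar a_s,\bar b_t)$ links $\mathcal U$ and $\mathcal V$. This is a contradiction. ∎

## 6. When the ultrapower is unique

**Proposition 6.1.** *Let $M$ be of type I, with a faithful normal state $\varphi$. If $\mathcal U$ and $\mathcal V$ are regular ultrafilters on the same infinite cardinal $\kappa$, then $(M^{\mathcal U},\varphi^{\mathcal U})\cong(M^{\mathcal V},\varphi^{\mathcal V})$.*

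*Proof.* The algebra $M$ is a countable direct sum of algebras $A\bar\otimes B(H)$, where $H$ is separable and $A$ is $\mathbb C$ or some $\Lambda(\tau)$. The inclusion $M\subset M^{\mathcal U}$ is normal and sends central projections to central projections. Also $pM^{\mathcal U}p=(pMp)^{\mathcal U}$ for projections $p\in M$. So we may treat one summand at a time, and the matrix units $e_{kl}$ of $B(H)$ give
$$(A\bar\otimes B(H))^{\mathcal U}=A^{\mathcal U}\bar\otimes B(H).$$
The case $A=\mathbb C$ is trivial.

Let $A=\Lambda(\tau)$, with product state $m$ and coordinate symmetries $r_\alpha$. For $f:\kappa\to\tau$, let $r_f\in A^{\mathcal U}$ be the class of $(r_{f(i)})_i$. By regularity these form a family of $\tau^\kappa$ independent symmetries of mean zero.

Let $z\in A^{\mathcal U}$ be a nonzero projection. By Bessel's inequality, $m^{\mathcal U}(zr_fr_{f'})\ne0$ for only countably many pairs of distinct members of the family. So $L^2(zA^{\mathcal U})$ has dimension at least $\tau^\kappa$. On the other hand $|A^{\mathcal U}|\le\tau^\kappa$. Thus every nonzero summand of $A^{\mathcal U}$ has $L^2$-dimension $\tau^\kappa$. The same holds for $A^{\mathcal V}$.

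Write $\varphi(a\otimes e_{kl})=m(ah_{kl})$. The countably many densities $h_{kl}$ lie in $L^1(A_0)$ for some unital subalgebra $A_0\subset A$ with separable predual. By (F2), $\varphi^{\mathcal U}(a\otimes e_{kl})=m^{\mathcal U}(ah_{kl})$ for $a\in A^{\mathcal U}$, and likewise for $\mathcal V$. By (F4) there is an isomorphism $\pi:(A^{\mathcal U},m^{\mathcal U})\to(A^{\mathcal V},m^{\mathcal V})$ fixing $A_0$ pointwise. Then $\pi\otimes\mathrm{id}$ is the required isomorphism. ∎

**Proposition 6.2.** *If $M$ is subhomogeneous, then the isomorphism class of $\prod^{\mathcal U}M$ is the same for all nonprincipal ultrafilters $\mathcal U$ on $\mathbb N$.*

*Proof.* The construction commutes with finite direct sums and with matrix amplifications. So we may assume that $M$ is abelian, and either atomic or diffuse. Put $\mathcal M=\prod^{\mathcal U}M$. We use two observations.

**(i)** Let $t$ be uncountable and $d$ infinite. Suppose an abelian algebra has at most $d$ normal states, has $d$ pairwise orthogonal normal states, and all its normal states have GNS spaces of dimension $t$. Then it is isomorphic to $\Lambda(t)^{\oplus d}$. To see this, extend the orthogonal family to a maximal one and apply (F4).

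**(ii)** The GNS space of $\varphi=(\varphi_i)_{\mathcal U}$ embeds in the ultraproduct of the GNS spaces of the $\varphi_i$. If these have dimension at most an infinite cardinal $t$, it has dimension at most $t^{\aleph_0}$.

*The atomic case.* Let $M=\ell^\infty(S)$. We may assume that $S$ is infinite. Put $d=|S|^{\aleph_0}=|S^{\mathbb N}/\mathcal U|$. Then $\mathcal M$ has at most $d$ normal states. Ultraproducts of point masses give $d$ distinct normal characters. So the atomic part of $\mathcal M$ is $\ell^\infty(d)$.

Identify $S$ with $S\times\mathbb N$. Given a sequence $(s_i)$, let $\varphi_i$ be the uniform measure on $\{s_i\}\times\{1,\dots,i!\}$, and put $\varphi=(\varphi_i)_{\mathcal U}$. For every $n\geq1$, the unit is a sum of $n$ projections of $\varphi$-measure $1/n$. So $\varphi$ is supported in the diffuse part. In this way we get $d$ pairwise orthogonal normal states on the diffuse part.

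Now let $\varphi=(\varphi_i)_{\mathcal U}$ be any normal state whose support $e$ lies in the diffuse part. By (ii), its GNS space has dimension at most $\mathfrak c$. Choose a $\varphi$-orthonormal sequence of symmetries in $e\mathcal M$, with lifts $(a_{n,i})_{\mathcal U}$ represented by contractions. The internal function
$$s\mapsto\lim_{\mathcal U}\ \max_{k,l\le s_i}|\varphi_i(a_{k,i}^*a_{l,i})-\delta_{kl}|$$
vanishes on $\mathbb N$, and hence at some nonstandard $\nu$. So the elements $(a_{s_i,i})_{\mathcal U}$, $s\le\nu$, are orthonormal. There are $\mathfrak c$ of them, because the classes of $(\lfloor r\nu_i\rfloor)_i$, $r\in[0,1]$, are distinct. By (i),
$$\mathcal M\cong\ell^\infty(d)\oplus\Lambda(\mathfrak c)^{\oplus d}.$$

*The diffuse case.* Write $M=\bigoplus_{s<\sigma}\Lambda(\tau_s)$, where $\sigma$ is an ordinal and $\tau_s$ is nondecreasing in $s$. Let $z_\gamma$ be the unit of $\bigoplus_{s<\gamma}\Lambda(\tau_s)$. We also regard it as a constant family in $\mathcal M$. Taking suprema in $\mathcal M$, put
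$$y_\delta=z_\delta-\bigvee_{\gamma<\delta}z_\gamma\qquad(0<\delta\le\sigma).$$
These projections are pairwise orthogonal and sum to $1$. It suffices to describe each $y_\delta\mathcal M$ independently of $\mathcal U$.

A normal state $\varphi$ is supported under $y_\delta$ exactly when $\varphi(z_\delta-z_\gamma)=1$ for all $\gamma<\delta$. Write such a state as $(\varphi_i)_{\mathcal U}$ with $\varphi_i(z_\delta)=1$. Perturbing $\varphi_i$ by at most $2^{-i}$, we may assume that it is supported on finitely many summands, and that its density on each depends on finitely many coordinates. If $\delta$ has uncountable cofinality, it follows that $\varphi(z_\gamma)=1$ for some $\gamma<\delta$, which is absurd. So $y_\delta=0$ in that case.

Otherwise, choose a nondecreasing cofinal sequence $(\gamma_i)$ in $\delta$, constant if $\delta$ is a successor. Put
$$t=\sup_{s<\delta}\tau_s,\qquad d=\min_{\gamma<\delta}\sum_{\gamma\le s<\delta}\tau_s .$$
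We show, using (i), that
$$y_\delta\mathcal M\cong\Lambda(t^{\aleph_0})^{\oplus d^{\aleph_0}}.\tag{6.1}$$

For $\gamma$ attaining the minimum, the predual of $(z_\delta-z_\gamma)M$ has density $d$. So $y_\delta\mathcal M$ has at most $d^{\aleph_0}$ normal states.

For $i\ge1$, each $\Lambda(\tau_s)$ contains $\tau_s$ independent sets of measure $2^{-i}$. Their normalized indicators, for $\gamma_i\le s<\delta$, give at least $d$ states under $z_\delta-z_{\gamma_i}$ with mutual distances at least $2-2^{1-i}$. Taking ultraproducts gives $d^{\aleph_0}$ pairwise orthogonal normal states under $y_\delta$.

Finally, let $\varphi=(\varphi_i)_{\mathcal U}$ be any normal state under $y_\delta$, represented as above. By (ii), its GNS space has dimension at most $t^{\aleph_0}$. For each $i$ and each $s<\delta$, choose distinct coordinate symmetries $r_{i,s,w}\in\Lambda(\tau_s)$, indexed by the sequences $w$ of length $i$ in $\tau_s$. Choose them among the coordinates on which the density of $\varphi_i$ does not depend.

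For $f:\mathbb N\to t$, let $w(f,i,s)$ be the sequence of the first $i$ values of $f$, with every value $\ge\tau_s$ replaced by $0$. Put
$$r_{f,i}=\bigoplus_{s<\delta}r_{i,s,w(f,i,s)},\qquad r_f=(r_{f,i})_{\mathcal U}.$$
Suppose $f(k)\ne f'(k)$. Choose $\gamma<\delta$ such that $\tau_\gamma$ exceeds both values. For $i>k$ and $\gamma\le s<\delta$ we have $w(f,i,s)\neq w(f',i,s)$. Hence $|\varphi_i(r_{f,i}r_{f',i})|\le\varphi_i(z_\gamma)$, and so $\varphi(r_fr_{f'})=0$. The $r_f$ thus form an orthonormal family of size $t^{\aleph_0}$. This proves (6.1). ∎

## 7. Proofs of Theorems A and C and Corollary D

*Proof of Theorem A.* The cases with one isomorphism class are Propositions 6.1 and 6.2. There are only $2^{\mathfrak c}$ ultrafilters on $\mathbb N$. So, by Theorem B with $\kappa=\aleph_0$ and by (F2), it suffices to show that the ultrapowers in the remaining cases are not of type I.

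If $M$ is σ-finite and not of type I, then $M^{\mathcal U}$ is not of type I, by (F2) and (F3).

Suppose $M$ is not subhomogeneous. For each $n$ it then has a nonzero corner of the form $M_{2^n}(\mathbb C)\otimes N_n$. Let $\varphi_n$ be a normal state supported in this corner, of the form $\mathrm{tr}\otimes\psi_n$. Let $e$ be the support of $\varphi=(\varphi_n)_{\mathcal U}$ in $\mathcal M=\prod^{\mathcal U}M$.

For fixed $m$, the unital inclusions $M_{2^m}(\mathbb C)\subset M_{2^n}(\mathbb C)$, $n\ge m$, give a copy of $M_{2^m}(\mathbb C)$ in $\mathcal M$. It commutes with $\varphi$, and its unit dominates $e$. So the centralizer of $\varphi$ in $e\mathcal Me$ is a finite algebra that contains every $M_{2^m}(\mathbb C)$ unitally. It is therefore of type $\mathrm{II}_1$. It is also the range of a faithful normal conditional expectation on $e\mathcal Me$. By (F3), $e\mathcal Me$ is not of type I, and so neither is $\mathcal M$. ∎

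*Proof of Theorem C.* The implication (a)⇒(c) is Proposition 6.1, and (c)⇒(d) is trivial. The implication (d)⇒(a) follows from Theorem B(1), (F2) and (F3).

(c)⇒(b). By [Da, §1.2], the metric structure of a $W^*$-probability space is determined by the algebra and the state, and its model-theoretic ultrapower is the structure of $(M^{\mathcal U},\varphi^{\mathcal U})$. Now apply Theorem B(2).

(b)⇒(a). Dabrowski's language contains $\operatorname{Re}\varphi$ and the smeared products
$$m_K(x,y)=F_K(x)F_K(y),\qquad F_K(x)=\int_{\mathbb R}f_K(t)\sigma^\varphi_t(x)\,dt,$$
where $f_K$ is the Fejér kernel. Suppose that $M$ is not of type I. Take $e,a_m,b_n$ and a state on $eMe$ from Proposition 4.1. If $e\ne1$, average this state with a faithful normal state on $(1-e)M(1-e)$. We obtain a faithful normal state $\psi$ on $M$ whose centralizer $M_\psi$ contains all $a_m$ and $b_n$.

Let $u_t=[D\varphi:D\psi]_t$. For a contraction $a\in M_\psi$ we have $\sigma_t^\varphi(a)=u_tau_t^*$, and $\|xa\|_\psi\le\|x\|_\psi$ for all $x$. Hence
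$$\|\sigma^\varphi_t(a)-a\|_\psi\le\|u_t^*-1\|_\psi+\|u_t-1\|_\psi.$$
So $\|F_K(a)-a\|_\psi\to0$ as $K\to\infty$, uniformly in $a$.

The norms $\|\cdot\|_\varphi$ and $\|\cdot\|_\psi$ are uniformly equivalent on bounded sets. The map $F_K$ is contractive for both the operator norm and $\|\cdot\|_\varphi$. Also $\|xy-ab\|_\psi\le\|x-a\|_\psi+\|y-b\|_\psi$ for contractions $x,y\in M$ and $a,b\in M_\psi$. It follows that the formulas
$$\chi_K(x,y)=\operatorname{Re}\varphi\big(m_K(m_K(x,y),m_K(x,y))\big)$$
satisfy $\chi_K(a,b)\to\operatorname{Re}\varphi((ab)^2)$, uniformly for contractions $a,b\in M_\psi$.

By (4.1), $(a_mb_n)^2$ equals $e$ for $m<n$ and $-e$ for $m\ge n$. Since $\varphi(e)>0$, the formula $\chi_K$ has the order property for large $K$. So the theory is unstable. ∎

*Proof of Corollary D.* Fix a faithful normal state $\varphi$ on $M$. The algebra $M'\cap M^{\mathcal U}$ is invariant under the modular group of $\varphi^{\mathcal U}$, and $M_{\mathcal U}$ is the centralizer of $\varphi^{\mathcal U}$ in it [AH, §4]. By Takesaki's theorem, both are ranges of faithful normal conditional expectations on $M^{\mathcal U}$. Both are therefore $\mathcal U$-algebras: take for $B$ a countable set of self-adjoint generators of $M$, and take $\Omega=\emptyset$ or $\Omega=\{\varphi^{\mathcal U}\}$.

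Central sequences from the tensor factor $R$ give a unital copy of every $M_{2^m}(\mathbb C)$ in the finite algebra $M_{\mathcal U}$. So $M_{\mathcal U}$ is of type $\mathrm{II}_1$, and by (F3), $M'\cap M^{\mathcal U}$ is not of type I. Theorems 3.1 and 5.3 finish the proof. ∎
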